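\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\title[Convergence at almost all times for mass critical NLS]{Convergence to the ground state at almost all times for symmetric $L^2$ solutions of the mass critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider $L^2$ solutions of the focusing mass critical nonlinear Schr\"odinger equation that do not scatter forward. For radial data with mass slightly above that of the ground state $Q$, Fan proved weak convergence to $Q$, modulo symmetries, along one sequence of times. We prove convergence along a set of times of density one for the Strichartz measure. For radial data in dimension $d\geq2$ we also remove the restriction on the mass: at almost all times the rescaled solution approaches a family of global recurrent $H^1$ solutions of zero energy.
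\end{abstract}
\maketitle

\section{Introduction}
We are concerned with the equation
\begin{equation}\label{nls}
iu_t+\Delta u=-F(u),\qquad F(u)=|u|^{4/d}u,\qquad u(0)=u_0\in L^2(\R^d).
\end{equation}
Put $p=2(d+2)/d$. The flow preserves $\|u(t)\|_2$, which we write as $\|u\|_2$. For $H^1$ data it also preserves the momentum and the energy
\[
E(u)=\tfrac12\|\nabla u\|_2^2-\tfrac1p\|u\|_p^p .
\]
Its symmetries include translations, phase rotations, Galilean boosts, the scaling $u\mapsto\lambda^{d/2}u(\lambda^2t,\lambda x)$ and the pseudo-conformal transformation. The ground state $Q$ is the positive radial $H^1$ solution of $-\Delta Q+Q=F(Q)$.

On the lifespan $(T^-,T^+)$ of a solution we use the \emph{Strichartz measure}
\[
d\sigma=d\sigma_u=\|u(t)\|_p^p\,dt .
\]
It is invariant under the symmetries, and $u$ fails to scatter forward exactly when $\sigma([0,T^+))=\infty$. For a soliton of width $\lambda$ it is a constant multiple of the usual rescaled time $dt/\lambda^2$. We say that a bounded function $e\geq0$ on $[0,T^+)$ \emph{tends to zero in mean} if
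\[
\lim_{L\to\infty}\ \sup_{\sigma(J)\geq L}\ \frac1{\sigma(J)}\int_J e\,d\sigma=0,
\]
where $J$ ranges over the compact subintervals of $[0,T^+)$.

A function is called \emph{symmetric} if it is invariant under a subgroup of $O(d)$ that fixes no nonzero vector. Radial functions, even functions, and functions symmetric across $d$ linearly independent hyperplanes through the origin are examples. We work under one of two assumptions, in which $\alpha=\alpha(d)>0$ is small:
\begin{itemize}
\item[(A)] $u_0$ is symmetric and $\|u_0\|_2\leq\|Q\|_2+\alpha$;
\item[(B)] $d\geq2$ and $u_0$ is radial, of any mass.
\end{itemize}

\subsection{Main results}
Let $\|f\|_{\loc}=\|e^{-|x|}f\|_2$, and let $\dist$ be the corresponding distance. On bounded subsets of $L^2$, convergence in this norm is the same as convergence in $L^2_{\loc}$, and it implies weak convergence in $L^2$.

\begin{thm}\label{main1}
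Let $d=1,2,3$, or let $d$ be any dimension in which the spectral property of Merle and Rapha\"el holds. Assume \textup{(A)}, and suppose that $u$ does not scatter forward. Then there are $\lambda_*(t)>0$ and $\gamma_*(t)\in\R$ such that
\[
\big\|\lambda_*(t)^{d/2}u(t,\lambda_*(t)x)e^{-i\gamma_*(t)}-Q\big\|_{\loc}
\]
tends to zero in mean. In particular, there is a set $\mathcal T\subset[0,T^+)$ such that $\sigma(\mathcal T\cap[0,t])/\sigma([0,t])\to1$ as $t\to T^+$, and
\[
\lambda_*(t)^{d/2}u(t,\lambda_*(t)x)e^{-i\gamma_*(t)}\to Q\qquad\text{as } t\to T^+,\ t\in\mathcal T,
\]
weakly in $L^2$ and strongly in $L^2_{\loc}$.
\end{thm}

For large mass, let $\Z$ be the set of nonzero radial $f\in H^1$ with $E(f)=0$ whose solution $U$ is global and \emph{recurrent}. The last word means that $\lambda_j^{d/2}U(s_j,\lambda_jx)\to f$ strongly in $L^2$ for some $s_j\to+\infty$ and $\lambda_j>0$. Every radial solitary wave belongs to $\Z$.

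\begin{thm}\label{main2}
Assume \textup{(B)}, and suppose that $u$ does not scatter forward. Then there are $\lambda(t)>0$ and a nonempty set $\Z_u\subset\Z$, bounded in $H^1$ and with $\inf_{\Z_u}\|f\|_{\loc}>0$, such that
\[
\dist\big(\lambda(t)^{d/2}u(t,\lambda(t)x),\Z_u\big)
\]
tends to zero in mean. Every element of $\Z_u$ is the limit of $\lambda(t_n)^{d/2}u(t_n,\lambda(t_n)x)$, weakly in $L^2$ and strongly in $L^2_{\loc}$, along some sequence $t_n\to T^+$.
\end{thm}

Both results come from a description of \emph{all} blow up profiles. Let $\epsilon_0=\epsilon_0(d)>0$ be small. If $v$ is a solution and $\sigma_v$ gives measure more than $\epsilon_0$ to each side of $t$, define $\lambda_v(t)>0$ and $\tilde v(t)$ by
\begin{equation}\label{scale}
\sigma_v\big([t-\lambda_v(t)^2,t+\lambda_v(t)^2]\big)=\epsilon_0,\qquad
\tilde v(t,x)=\lambda_v(t)^{d/2}v(t,\lambda_v(t)x).
\end{equation}

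\begin{thm}\label{main3}
Assume \textup{(A)} or \textup{(B)}, and $T^+<\infty$. Every sequence $t_n\to T^+$ has a subsequence along which $\tilde u(t_n)$ converges, weakly in $L^2$ and strongly in $L^2_{\loc}$, to a nonzero $f\in H^1$. Let $U$ be the solution with data $f$.
\begin{enumerate}
\item If the lifespan of $U$ is unbounded, then $E(f)=0$. Under the hypotheses of Theorem \ref{main1}, $f$ is then equal to $Q$ up to scaling and phase.
\item The lifespan of $U$ is unbounded if $\lambda_u(t_n)\leq C\min_{t_0\leq t\leq t_n}\lambda_u(t)$ for some fixed $C$ and $t_0$.
\end{enumerate}
\end{thm}

\begin{rem}
In the setting of Theorem \ref{main1} with $T^+<\infty$, it follows that $Q$ is the profile along the times at which $\lambda_u$ first reaches each small value. If $\lambda_u$ is almost decreasing, the convergence holds as $t\to T^+$ with no exceptional set.
\end{rem}

\begin{rem}
Theorem \ref{main2} needs no spectral hypothesis. Its limits cannot always be $Q$, because there are radial excited states when $d\geq2$. If the only elements of $\Z$ with mass at most that of $u$ are ground states, the proof gives the conclusion of Theorem \ref{main1} for $u$.
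\end{rem}

\begin{rem}
We do not prove that $\mathcal T$ can always be taken to be all of $[0,T^+)$. By Theorem \ref{main3}, the remaining obstruction is an $H^1$ profile that blows up in finite time in both directions. We also do not treat data without symmetry, and we do not show that $\Z$ consists of solitary waves.
\end{rem}

\subsection{Background}
Solutions with $\|u\|_2<\|Q\|_2$ scatter \cite{D15}. Slightly above this threshold, Merle and Rapha\"el \cite{MR04,MR05,MR06} showed that $Q$ is the universal profile of finite time blow up in $H^1$. Their work assumes a spectral property, which is proved for $d=1$ in \cite{MR05} and verified with numerical assistance for $d=2,3$ in \cite{FMR}.

For $L^2$ data, Fan \cite{F} obtained weak convergence to $Q$ along one sequence of times, for symmetric solutions just above the threshold in dimensions $1,2,3$. Dodson \cite{D21,D22} removed the symmetry assumption, still along one sequence and still near the threshold. Both rely on the Merle--Rapha\"el theory. Dodson \cite{D23,D24} then classified the non-scattering solutions of mass exactly $\|Q\|_2^2$ for $d\leq15$. In the symmetric class, Theorem \ref{main1} replaces the sequence of \cite{F,D21,D22} by almost all times. Theorem \ref{main2} leaves the neighborhood of the threshold.

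At large mass, Nawa \cite{N} found zero energy profiles along sequences of times for $H^1$ blow up solutions. Kwak and Kwon \cite{KK} excluded self-similar blow up in $L^2$. In the radial case they also constructed a terminal profile and proved a log--log bound. Zhang \cite{Z} described the limiting mass measure of $H^1$ blow up solutions, using a Strichartz bound away from the singular points.

The proofs in \cite{F,D21,D22} pass to an almost periodic solution, which is why they give only a sequence. We estimate the differences $u(t,x+h)-u(t,x)$ of the original solution instead. Outgoing waves are followed to the blow up time and incoming waves back to a fixed earlier time. This splitting is due to Tao \cite{T}. It was used to prove regularity of almost periodic solutions in \cite{KTV,KVZ,KLVZ}, and it also appears in \cite{KK}. The last step is the classical Krylov--Bogolyubov construction of invariant measures.

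\subsection{Notation}
Constants in $\lesssim$ depend only on $d$ and on the displayed subscripts. Fix a smooth radial $\psi$ with $0\leq\psi\leq1$, equal to $1$ for $|x|\leq1$ and to $0$ for $|x|\geq2$. The multiplier $P_{\leq N}$ has symbol $\psi(\xi/N)$, and $P_{>N}=1-P_{\leq N}$. We write $D_hf=f(\cdot+h)-f$.

\section{Preliminary}
\subsection{Strichartz estimates and stability}
If $iw_t+\Delta w=f$ on an interval $I\ni t_0$, then
\begin{equation}\label{stri}
\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^p_{t,x}}\lesssim\|w(t_0)\|_2+\|f\|_{L^{p'}_{t,x}}.
\end{equation}
If $d\geq2$ and $w,f$ are radial, the right side also controls $\||x|^{2(d-1)/q}w\|_{L^q_tL^{2q/(q-4)}_x}$ for $4\leq q\leq\infty$; see \cite[Lemma 2.7]{KTV} and \cite[Lemma 2.8]{KVZ}. Taking $q=2(d+2)$ and using H\"older's inequality in time, we get
\begin{equation}\label{radial}
\|w\|_{L^p(I\times\{|x|\geq1/4\})}\lesssim|I|^\kappa\big(\|w(t_0)\|_2+\|f\|_{L^{p'}_{t,x}}\big),\qquad\kappa=\frac{d-1}{2(d+2)}.
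\end{equation}

We use the standard local theory \cite{KV}. A solution belongs to $C_tL^2_x\cap L^p_{t,x}$ on compact subintervals of its lifespan, and $H^1$ regularity persists. If $\sigma([0,T^+))<\infty$, then $T^+=\infty$ and $e^{-it\Delta}u(t)$ converges in $L^2$. The next statement is \cite[Theorem 3.7]{KV}; its last assertion follows from the first two by \eqref{stri}.

\begin{prop}\label{stab}
Let $U$ solve \eqref{nls} on a compact interval $I\ni0$. Let $f_n$ be bounded in $L^2$, with $\|e^{it\Delta}(f_n-U(0))\|_{L^p(I\times\R^d)}\to0$. Then the solutions $v_n$ with data $f_n$ exist on $I$ for large $n$, converge to $U$ in $L^p(I\times\R^d)$, and satisfy
\[
\sup_{t\in I}\|v_n(t)-U(t)-e^{it\Delta}(f_n-U(0))\|_2\to0.
\]
\end{prop}

\subsection{Concentration compactness}
The Palais--Smale condition \cite[Proposition 2.1]{TVZ} and the scattering theorem of \cite{D15} give the following.

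\begin{prop}\label{ps}
Let $v_n$ be solutions with $\limsup\|v_n\|_2\leq\|Q\|_2$. Suppose that the $\sigma_{v_n}$ measure of each side of $t=0$ tends to infinity. Then, along a subsequence and for suitable parameters, $e^{-ix\cdot\xi_n}\lambda_n^{d/2}v_n(0,\lambda_n(x+x_n))$ converges in $L^2$. The solution issued from the limit scatters in neither direction.
\end{prop}

\subsection{Variational characterization of the ground state}
\begin{lem}[\cite{W,Kw}]\label{var}
If $0\neq f\in H^1$ and $E(f)=0$, then $\|f\|_2\geq\|Q\|_2$. Equality holds only for $f=e^{i\gamma}\mu^{-d/2}Q((x-x_0)/\mu)$.
\end{lem}

\section{The dynamic of zero energy solutions and of radial blow up}
We quote two results. The first is the only place where the spectral property enters. See \cite[Theorem 3]{MR06} and \cite{MR04}; it is also the result used in \cite{F}.

\begin{thm}[Merle--Rapha\"el]\label{mr}
Assume the spectral property in dimension $d$. There is $\alpha_0>0$ such that every $H^1$ solution with zero energy, zero momentum and $\|Q\|_2<\|U\|_2\leq\|Q\|_2+\alpha_0$ blows up in finite time in both directions.
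\end{thm}

The second is \cite[Theorem 1.2(1)]{KK}. It is needed only for Theorem \ref{main2}.

\begin{thm}[Kwak--Kwon]\label{kk}
Let $d\geq2$, and let $u$ be a radial $L^2$ solution that blows up at $T<\infty$. There is $z^*\in L^2$ such that $\|u(t)-z^*\|_{L^2(|x|\geq r\sqrt{T-t})}\to0$ as $t\to T$, for every $r>0$.
\end{thm}

\section{An overview of the proof}
Until Section \ref{final} we assume (A) or (B), and $T:=T^+<\infty$. We write $\lambda=\lambda_u$. Four small constants depending only on $d$ are fixed in the order $\eta,\epsilon_0,\delta,\alpha$.

No interval in \eqref{scale} can lie in the interior of another one. Hence $\lambda_v^2$ is $1$-Lipschitz. Also, $\lambda_v(t)^2$ is smaller than the distance from $t$ to either end of the lifespan. In particular $\lambda(t)\to0$ as $t\to T$.

\subsection{Step 1: Smallness outside cones}
Under (A), the core of the solution stays at the origin.

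\begin{lem}\label{core}
Given $\delta>0$, there are $\alpha>0$ and $K\geq1$ with the following property. If $v$ is symmetric, $\|v\|_2\leq\|Q\|_2+\alpha$, and $\sigma_v$ gives measure at least $K$ to each side of $t$, then $\|v(t)\|_{L^2(|x|\geq K\lambda_v(t))}\leq\delta$.
\end{lem}

A \emph{cone} is a pair $(J,R)$, where $J=[t_1,t_2]$ and $R$ is a positive affine function on $J$. Its exterior and its length are
\[
\Omega(J,R)=\{(t,x):t\in J,\ |x|\geq R(t)\},\qquad
\ell(J,R)=\int_J\frac{dt}{R^2}=\frac{t_2-t_1}{R(t_1)R(t_2)}.
\]

\begin{lem}\label{small}
There are $t_*<T$ and $\ell_*\in(0,1]$ such that $\lambda$ is defined on $[t_*,T)$ and
\[
\|u\|_{L^p(\Omega(J,R))}\leq\eta\qquad\text{whenever } J\subset[t_*,T),\ \ell(J,R)\leq\ell_*.
\]
\end{lem}
We call such cones \emph{admissible}.

\subsection{Step 2: Regularity up to the end data}
Let $u^*$ be a weak $L^2$ limit of $u(\tau_k)$ along some sequence $\tau_k\to T$. Put
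\[
\omega(h)=\|D_hu(t_*)\|_2+\|D_hu^*\|_2 ,
\]
so that $\omega(h)\to0$ as $h\to0$. The main estimate says that $u$ behaves like an $H^1$ function of width $\lambda(t)$, up to the roughness of these two fixed functions.

\begin{lem}\label{reg}
For all $t\in[t_*,T)$, $h\in\R^d$ and $\rho>0$,
\begin{align}
\|D_hu(t)\|_{L^2(|x|\geq\rho)}&\lesssim_u\omega(h)+|h|/\rho,\label{ext}\\
\|D_hu(t)\|_2&\lesssim_u\omega(h)+|h|/\lambda(t).\label{int}
\end{align}
\end{lem}

\subsection{Step 3: The set of profiles}
Let $\mathcal X$ be the closure of $\{\tilde u(t):t_*\leq t<T\}$ for $\|\cdot\|_{\loc}$. Let $\K\subset\mathcal X$ be the set of limits of $\tilde u(t_n)$ with $t_n\to T$. For $f\in\K$, denote by $U_f$ the maximal solution with data $f$.

\begin{lem}\label{prof}
The sets $\mathcal X$ and $\K$ are compact. The set $\K$ is bounded in $H^1$ and does not contain $0$. For $f\in\K$, the solution $U=U_f$ scatters in neither direction, $\lambda_U(0)=1$, and throughout its lifespan
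\begin{equation}\label{tail}
\|\nabla U(s)\|_{L^2(|x|\geq\rho)}\lesssim_u1/\rho\qquad(\rho>0).
\end{equation}
Put $\Theta f=\tilde U(s)$, where $\sigma_U([0,s])=1$. Then $\Theta$ is a homeomorphism of $\K$. Moreover, if $t_n\to T$, $\tilde u(t_n)\to f$ and $\sigma([t_n,t_n'])=1$, then $\tilde u(t_n')\to\Theta f$.
\end{lem}

\begin{lem}\label{zero}
If $f\in\K$ and $U_f$ has unbounded lifespan, then $E(f)=0$.
\end{lem}

\subsection{Step 4: Averaging}
\begin{lem}\label{mean}
Let $\mathcal S$ be the set of $f\in\K$ such that $U_f$ has unbounded lifespan. Under \textup{(B)}, let $\Z_u=\K\cap\Z$. Then $\mathcal S$ is nonempty and $\dist(\tilde u(t),\mathcal S)$ tends to zero in mean. Under \textup{(B)} the same is true of $\Z_u$.
\end{lem}

The values on $[0,t_*)$ are irrelevant here, since this interval has finite measure.

\section{Two linear estimates outside a cone}
Fix $\nu\geq1$. Take a finite smooth partition of unity $\{\theta_j\}$ on the unit sphere, with $\theta_j\geq0$ supported within angle $\pi/6$ of a unit vector $e_j$. Let $\Pi_j$ be the multiplier with symbol $a_j(\xi)=(1-\psi(\xi/\nu))\theta_j(\xi/|\xi|)$. Then $1=P_{\leq\nu}+\sum_j\Pi_j$. By Mikhlin's theorem, $\Pi_j$ is bounded on $L^2$ and $L^p$ uniformly in $\nu$. Put
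\[
E_j^\pm=\{x:|x|\geq1,\ \pm x\cdot e_j\geq0\},
\]
and let $K_j(\tau,x-y)$ be the kernel of $\Pi_je^{-i\tau\Delta}$.

\begin{lem}\label{kernel}
If $x\in E_j^\pm$, $\pm\tau\geq0$ and $|y|\leq(1+\nu|\tau|)/4$, then for all $\beta$ and $n$
\[
|\partial_y^\beta K_j(\tau,x-y)|\lesssim_{\beta,n}(|x|+|\tau|)^{-n}.
\]
\end{lem}
\begin{proof}
We have $K_j=(2\pi)^{-d}\int e^{i\phi}a_j\,d\xi$ with $\phi=(x-y)\cdot\xi+\tau|\xi|^2$. On the support of $a_j$ we have $|\xi|\geq\nu$ and $\tau x\cdot\xi\geq-\frac12|\tau||x||\xi|$. Therefore $|x+2\tau\xi|\geq\frac12(|x|+2|\tau||\xi|)$, and
\[
|\nabla_\xi\phi|=|x-y+2\tau\xi|\geq\tfrac14(|x|+2|\tau||\xi|).
\]
The Hessian of $\phi$ has size $|\tau|\lesssim|\nabla_\xi\phi|/|\xi|$. So each integration by parts in $\xi$ gains a factor $|\xi|^{-1}(|x|+|\tau||\xi|)^{-1}$. The bound follows after sufficiently many steps.
\end{proof}

Let $w\in C([t_-,t_+];L^2)$ solve $iw_t+\Delta w=f\in L^{p'}_{t,x}$. For a positive Lipschitz function $R(s)$, put $\chi(s,y)=1-\psi(8y/R(s))$. This vanishes for $|y|\leq R/8$ and equals $1$ for $|y|\geq R/4$. Then
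\[
(i\partial_s+\Delta)(\chi w)=\chi f+(i\chi_s-\Delta\chi)w+2\operatorname{div}(w\nabla\chi).
\]
Define
\[
W^\pm(t)=e^{i(t-t_\pm)\Delta}(\chi w)(t_\pm)-i\int_{t_\pm}^te^{i(t-s)\Delta}(\chi f)(s)\,ds .
\]
We shall be in one of two situations: either $R\equiv1$, $\nu=1$ and $t$ is arbitrary, or $R(s)=1+\nu|s|$ and $t=0$. In both, Duhamel's formula from $t_\pm$ gives, for $x\in E_j^\pm$,
\begin{equation}\label{rep}
\Pi_j(\chi w)(t,x)=\Pi_jW^\pm(t,x)+\int_{t_\pm}^t\!\int G_j(s,t,x,y)\,w(s,y)\,dy\,ds .
\end{equation}
Here
\[
G_j=-i\big[(i\chi_s-\Delta\chi)-2\nabla\chi\cdot\nabla_y\big]K_j(s-t,x-y)
\]
is supported in $R(s)/8\leq|y|\leq R(s)/4$. Since $\pm(s-t)\geq0$ in the integral, Lemma \ref{kernel} applies and yields
\begin{equation}\label{G}
\|G_j(s,t,x,\cdot)\|_{H^1}\lesssim_{\nu,n}(|x|+|s-t|)^{-n}.
\end{equation}

\begin{lem}\label{linA}
Let $(J,R)$ be a cone of length $\ell\leq1$. Let $w\in C(J;L^2)$ solve $iw_t+\Delta w=f\in L^{p'}(J\times\R^d)$. Then, with $C_1=C_1(d)$,
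\[
\|w\|_{L^p(\Omega(J,R))}\leq C_1\Big(\sup_{t\in J}\|w(t)\|_{L^2(|x|\geq R(t)/8)}+\|f\|_{L^{p'}(\Omega(J,R/8))}\Big).
\]
If $d\geq2$ and $w$ is radial, $C_1$ may be replaced by $C_1\ell^\kappa$.
\end{lem}
\begin{proof}
Because $R''=0$, the change of variables
\begin{equation}\label{pc}
ds=\frac{dt}{R^2},\qquad w\mapsto R^{d/2}e^{-iRR'|y|^2/4}w(t,Ry),
\end{equation}
with the same formula and an extra factor $R^2$ for $f$, preserves the equation and all three norms. We may thus assume $R\equiv1$ and $|J|=\ell$. Take $\nu=1$, and let $A$ be the expression in parentheses.

For $|x|\geq1$ we have $w=P_{\leq1}(\chi w)+\sum_j\Pi_j(\chi w)$. By Bernstein's inequality, the first term contributes $O(\ell^{1/p}A)$. For the others use \eqref{rep} on $E_j^+$ and on $E_j^-$. The integrals contribute $O(\ell^{1/p}A)$ by \eqref{G}. Finally $\|\Pi_jW^\pm\|_{L^p_{t,x}}\lesssim A$ by \eqref{stri}.

In the radial case $W^\pm$ is radial, and we split it at $|y|=1/4$. The outer part contributes $O(\ell^\kappa A)$, by \eqref{radial} and the $L^p$ boundedness of $\Pi_j$. The inner part contributes $O(\ell^{1/p}A)$ on $E_j^\pm$, by Lemma \ref{kernel} with $\tau=0$ and by \eqref{stri}. Since $\kappa<1/p$, the proof is complete.
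\end{proof}

\begin{lem}\label{linB}
Let $w=D_hu$ and $f=-D_h(F(u))$. For $t_0\in[t_*,T)$ and $\rho>0$ put
\[
R(t)=\rho+\frac{|t-t_0|}{\ell_*\rho},\qquad\Omega=\{(t,x):t_*\leq t<T,\ |x|\geq R(t)/8\}.
\]
Then, with $C_2=C_2(d)$,
\[
\|w(t_0)\|_{L^2(|x|\geq\rho)}\leq C_2\big(\omega(h)+\|f\|_{L^{p'}(\Omega)}\big)+C(d,\ell_*)\|u\|_2\frac{|h|}{\rho}.
\]
\end{lem}
\begin{proof}
Translate and rescale so that $t_0=0$ and $\rho=1$, and take $\nu=1/\ell_*$. From the identity $\chi D_hu=D_h(\chi u)-(D_h\chi)u(\cdot+h)$ we get
\[
\|P_{\leq\nu}(\chi w)(0)\|_2\lesssim_\nu|h|\|u\|_2 .
\]
Next apply \eqref{rep} with $t_-=t_*$ and $t_+=\tau_k$. We have $\int G_j\,D_hu\,dy=\int(D_{-h}G_j)\,u\,dy$, with the difference taken in $y$. By \eqref{G}, the last term of \eqref{rep} therefore has norm $\lesssim_\nu|h|\|u\|_2$ in $L^2(E_j^\pm)$. Together with \eqref{stri} this gives
\[
\big\|\Pi_j(\chi w)(0)-\Pi_je^{-it_\pm\Delta}(\chi w)(t_\pm)\big\|_{L^2(E_j^\pm)}\leq C\|f\|_{L^{p'}(\Omega)}+C_\nu|h|\|u\|_2 ,
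\]
where $C$ depends only on $d$. For the lower sign, the subtracted term has norm at most $\|D_hu(t_*)\|_2$. For the upper sign, it converges weakly as $k\to\infty$ to $\Pi_je^{-iT\Delta}(\chi(T)D_hu^*)$, whose norm is at most $\|D_hu^*\|_2$. We conclude by weak lower semicontinuity of the norm, summing over $j$ and both signs.
\end{proof}

\section{Proof of Lemma \ref{core} and Lemma \ref{small}}
\begin{proof}[Proof of Lemma \ref{core}]
Suppose that $v_n$ violates the statement at $t=0$ with $\alpha=1/n$ and $K=n$. Apply Proposition \ref{ps}, and rescale so that $\lambda_n=1$. For some fixed $r$ and all large $n$, more than half of the mass of $v_n(0)$ lies in the ball $B(x_n,r)$.

Let $H_n$ be the group of orthogonal maps preserving $v_n(0)$. It is compact and fixes no nonzero vector, so the Haar average of $Ax_n$ over $A\in H_n$ vanishes. Hence $|Ax_n-x_n|\geq|x_n|$ for some $A\in H_n$. The ball $B(Ax_n,r)$ also carries more than half of the mass, so it meets $B(x_n,r)$. Thus $|x_n|\leq2r$. The same argument on the Fourier side bounds $\xi_n$.

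A subsequence of $v_n(0)$ therefore converges in $L^2$, to the data of a solution that scatters in neither direction. By Proposition \ref{stab}, $\lambda_{v_n}(0)$ has a positive limit. Then $\|v_n(0)\|_{L^2(|x|\geq n\lambda_{v_n}(0))}\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
Choose $t_*$ with $\sigma([0,t_*])>1$, and under (A) with $\sigma([0,t_*])\geq K$ as well. For $\ell_*$ to be chosen, let $Z(t)$ be the supremum of $\|u\|_{L^p(\Omega(J,R))}$ over all cones with $J\subset[t_*,t]$ and length at most $\ell_*$. Then $Z(t_*)=0$ and $|Z(t')-Z(t)|\leq\sigma([t,t'])^{1/p}$, so $Z$ is continuous. It suffices to prove that $Z\leq\eta$ implies $Z\leq\eta/2$.

Take such a cone $(J,R)$ and assume $Z\leq\eta$. The cone $(J,R/8)$ splits into $64$ cones of length at most $\ell_*$. Since $p>2$,
\[
\|F(u)\|_{L^{p'}(\Omega(J,R/8))}\leq(8\eta)^{1+4/d}.
\]
Under (B), Lemma \ref{linA} gives $Z\leq C_1\ell_*^\kappa(\|u\|_2+(8\eta)^{1+4/d})$. This is at most $\eta/2$ for small $\ell_*$.

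Under (A), take $\ell_*=1/(128K^2)$. Let $[t_1,t_2]$ be the convex hull of the set $\{t\in J:R(t)\leq8K\lambda(t)\}$, if this set is nonempty. Using the formula for the length and the Lipschitz bound on $\lambda^2$,
\[
t_2-t_1\leq\ell_*R(t_1)R(t_2)\leq\tfrac12\lambda(t_1)\lambda(t_2)\leq\tfrac14\big(2\lambda(t_1)^2+t_2-t_1\big).
\]
Hence $t_2-t_1\leq\lambda(t_1)^2$, and $\sigma([t_1,t_2])\leq\epsilon_0$. The rest of $J$ consists of at most two intervals. On these $R/8\geq K\lambda$, so Lemmas \ref{core} and \ref{linA} apply. Altogether
\[
Z\leq\epsilon_0^{1/p}+2C_1\big(\delta+(8\eta)^{1+4/d}\big).
\]
The right side is at most $\eta/2$ if $\eta$ is small and $\epsilon_0,\delta$ are small in terms of $\eta$.
\end{proof}

\section{Proof of Lemma \ref{reg}}
Fix $h\neq0$. Let $w=D_hu$ and $f=-D_h(F(u))$, so that $iw_t+\Delta w=f$ and
\begin{equation}\label{lip}
|f|\lesssim\big(|u|^{4/d}+|u(\cdot+h)|^{4/d}\big)|w|.
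\end{equation}
Put $b(\rho)=\omega(h)+|h|/\rho$. Note that $\omega(h)>0$, because a nonzero $L^2$ function is not periodic. Define
\[
X=\sup_{t_*\leq t<T,\ \rho>0}\frac{\|w(t)\|_{L^2(|x|\geq\rho)}}{b(\rho)},\qquad
Y=\sup\frac{\|w\|_{L^p(\Omega(J,R))}}{b(\min_JR)},
\]
where the second supremum is over admissible cones with $\min_JR\geq2|h|$. For such a cone,
\[
\|u(\cdot+h)\|_{L^p(\Omega(J,R))}\leq\|u\|_{L^p(\Omega(J,R/2))}\leq2\eta ,
\]
as $(J,R/2)$ splits into four admissible cones. So $\|w\|_{L^p(\Omega(J,R))}\leq3\eta$. In particular $X$ and $Y$ are finite.

Let $(J,R)$ be admissible with $\rho=\min_JR\geq16|h|$. Split $(J,R/8)$ into $64$ admissible cones, each of radius at least $\rho/8\geq2|h|$. By \eqref{lip}, H\"older's inequality and $b(\rho/8)\leq8b(\rho)$,
\begin{equation}\label{fbound}
\|f\|_{L^{p'}(\Omega(J,R/8))}\lesssim\eta^{4/d}\,Y\,b(\rho).
\end{equation}
Insert this in Lemma \ref{linA}. For the remaining cones, with $2|h|\leq\rho<16|h|$, we have $b(\rho)\geq1/16$ and use the bound $3\eta$. The result is
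\begin{equation}\label{Y}
Y\leq48\eta+8C_1X+C\eta^{4/d}Y .
\end{equation}

In Lemma \ref{linB}, each of the two halves $t\geq t_0$ and $t\leq t_0$ of $R$ is affine, has minimum $\rho$, and satisfies $\int R^{-2}dt\leq\ell_*$. So if $\rho\geq16|h|$, then \eqref{fbound} and monotone convergence give $\|f\|_{L^{p'}(\Omega)}\lesssim\eta^{4/d}Yb(\rho)$. If $\rho<16|h|$, we use $\|w\|_2\leq2\|u\|_2$. Thus
\begin{equation}\label{X}
X\leq C(d,\ell_*,\|u\|_2)+C\eta^{4/d}Y .
\end{equation}
The constants multiplying $\eta^{4/d}Y$ in \eqref{Y} and \eqref{X} depend only on $d$. For $\eta=\eta(d)$ small we conclude that $X\lesssim_u1$, uniformly in $h$. This is \eqref{ext}.

To prove \eqref{int}, translate and rescale so that $t=0$ and $\lambda(t)=1$. Then $\sigma([0,1])\leq\epsilon_0$. For small $\epsilon_0$, \eqref{stri} and \eqref{lip} give
\[
\|w(1)-e^{i\Delta}w(0)\|_2\leq\tfrac12\|w(0)\|_2 .
\]
Regard $\psi$ as a cutoff in space. The operator $\psi e^{i\Delta}\psi$ has a smooth compactly supported kernel. Moving the difference onto this kernel, we find $\|\psi e^{i\Delta}\psi w(0)\|_2\lesssim|h|\|u\|_2$. Since $e^{i\Delta}$ is unitary,
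\begin{align*}
\|w(0)\|_2&\leq2\|(1-\psi)w(0)\|_2+\|(1-\psi)e^{i\Delta}w(0)\|_2+\|\psi e^{i\Delta}\psi w(0)\|_2\\
&\leq2\|w(0)\|_{L^2(|x|\geq1)}+\|w(1)\|_{L^2(|x|\geq1)}+\tfrac12\|w(0)\|_2+C|h|\|u\|_2 .
\end{align*}
Now \eqref{ext}, at the times $0$ and $1$, gives \eqref{int}.\qed

\section{Proof of Lemma \ref{prof} and Lemma \ref{zero}}
\subsection{Tame sequences}
Call a sequence $f_n$ with $\|f_n\|_2\leq\|u\|_2$ \emph{tame} if
\begin{equation}\label{tame}
\limsup_{n\to\infty}\|D_hf_n\|_{L^2(|x|\geq\rho)}\lesssim_u\frac{|h|}{\max(1,\rho)}\qquad(h\in\R^d,\ \rho\geq0).
\end{equation}
If $t_n\to T$, then $\tilde u(t_n)$ is tame, by Lemma \ref{reg} and $\omega(\lambda(t_n)h)\to0$. Weak limits inherit the bound \eqref{tame}. Hence $\K$ is bounded in $H^1$, and every sequence in $\K$ is tame.

Let $f_n$ be tame with $f_n\rightharpoonup f$. We claim that
\begin{equation}\label{conv}
f_n\to f\ \text{ in }L^2_{\loc},\qquad\|e^{it\Delta}(f_n-f)\|_{L^p(I\times\R^d)}\to0\ \text{ for bounded }I.
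\end{equation}
If $k_N$ is the kernel of $P_{\leq N}$, then $P_{>N}g=-\int k_N(h)D_{-h}g\,dh$. So Minkowski's inequality, Fatou's lemma and \eqref{tame} give
\[
\limsup_{n\to\infty}\|P_{>N}(f_n-f)\|_{L^2(|x|\geq\rho)}\lesssim_u\frac1{N\max(1,\rho)} .
\]
On the other hand, $P_{\leq N}(f_n-f)\to0$ in $L^2_{\loc}$ for each $N$. Taking $\rho=0$ and $N\to\infty$ proves the first claim. It follows that $P_{>N}(f_n-f)\to0$ in $L^2_{\loc}$ for each fixed $N>0$. Taking $\rho\to\infty$ shows that this convergence holds in $L^2$. By \eqref{stri} and Bernstein's inequality,
\[
\limsup_{n\to\infty}\|e^{it\Delta}(f_n-f)\|_{L^p(I\times\R^d)}\lesssim|I|^{1/p}N^{2/p}\|u\|_2 .
\]
Letting $N\to0$ proves the second claim.

By Proposition \ref{stab}, the solutions $v_n$ with data $f_n$ and the solution $U$ with data $f$ then satisfy
\begin{equation}\label{flow}
v_n\to U\ \text{ in }L^p(I\times\R^d),\qquad v_n(s_n)\rightharpoonup U(s)\ \text{ if }s_n\to s\in I,\ s_n\in I,
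\end{equation}
for every compact interval $I$ in the lifespan of $U$.

\subsection{Proof of Lemma \ref{prof}}
The map $t\mapsto\tilde u(t)$ is continuous, and \eqref{conv} handles sequences $t_n\to T$. So $\mathcal X$ and $\K$ are compact.

Let $\tilde u(t_n)\to f\in\K$, $\lambda_n=\lambda(t_n)$ and $U=U_f$. Then \eqref{flow} applies to
\[
v_n(s,x)=\lambda_n^{d/2}u(t_n+\lambda_n^2s,\lambda_nx).
\]
Since $\sigma_{v_n}([-1,1])=\epsilon_0$, we have $f\neq0$. Rescaling \eqref{ext} and passing to the weak limit gives
\begin{equation}\label{dU}
\|D_hU(s)\|_{L^2(|x|\geq\rho)}\lesssim_u|h|/\rho
\end{equation}
on the whole lifespan of $U$. This implies \eqref{tail}.

Suppose that $U(s)-e^{is\Delta}U_+\to0$ in $L^2$ as $s\to+\infty$. Free solutions tend to zero in $L^2_{\loc}$, so \eqref{dU} gives $\|D_hU_+\|_2\lesssim_u|h|/\rho$ for every $\rho$. Thus $U_+=0$, contradicting $\|U_+\|_2=\|f\|_2>0$. The same argument works backward in time. So $\sigma_U$ is infinite on both sides, and $\lambda_U$ is defined on the whole lifespan.

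By \eqref{flow}, the distribution functions of $\sigma_{v_n}$ converge locally uniformly to that of $\sigma_U$, which is continuous and strictly increasing. Consequently
\begin{equation}\label{lam}
\lambda_{v_n}(s_n)\to\lambda_U(s),\qquad\tilde v_n(s_n)\rightharpoonup\tilde U(s)\qquad\text{whenever }s_n\to s.
\end{equation}
In particular $\lambda_U(0)=1$, and $\tilde U(s)\in\K$ for every $s$. Also, the times at which $\sigma_{v_n}([0,\cdot])$ reaches $1$ converge to the corresponding time for $U$. This and \eqref{conv} give $\tilde u(t_n')\to\Theta f$.

The same argument with $v_n=U_{f_n}$, where $f_n\to f$ in $\K$, shows that $\Theta$ is continuous. Its inverse is defined in the same way, going backward in time.\qed

\subsection{Proof of Lemma \ref{zero}}
Let $U=U_f$. Take $\varphi\in C_c^\infty$ equal to $|x|^2$ for $|x|\leq1$. Put $\varphi_r=r^2\varphi(x/r)$ and $V(s)=\int\varphi_r|U(s)|^2$. The localized virial identity reads
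\begin{align*}
V''&=4\int\partial_j\partial_k\varphi_r\operatorname{Re}(\partial_j\bar U\partial_kU)-\frac4{d+2}\int\Delta\varphi_r|U|^p-\int\Delta^2\varphi_r|U|^2\\
&=16E(f)+O\Big(\int_{|x|\geq r}|\nabla U|^2+|U|^p+r^{-2}|U|^2\Big).
\end{align*}
Apply \eqref{tail}, and the Gagliardo--Nirenberg inequality to $(1-\psi(2x/r))U$. The error is then $\lesssim_ur^{-2}$, uniformly in $s$. If $E(f)\neq0$, we can fix $r$ so that $V''$ has constant sign and $|V''|\geq8|E(f)|$. Since $V$ is bounded, the lifespan is bounded.\qed

\section{Proof of Lemma \ref{mean}}
\subsection{Invariant measures}
Let $J_n\subset[t_*,T)$ be compact intervals with $\sigma(J_n)\to\infty$. Let $\mu_n$ be the image of the probability measure $\sigma|_{J_n}/\sigma(J_n)$ under $t\mapsto\tilde u(t)$. Along a subsequence, $\mu_n$ converges weakly to a probability measure $\mu$ on the compact space $\mathcal X$. Every interval $[t_*,t]$ with $t<T$ has finite measure, so $\mu(\K)=1$.

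We show that $\mu$ is invariant under $\Theta$. Let $\Phi\in C(\mathcal X)$, and let $\Psi\in C(\mathcal X)$ extend $\Phi\circ\Theta$ from $\K$. Define $t'$ by $\sigma([t,t'])=1$. By Lemma \ref{prof}, $\Phi(\tilde u(t'))-\Psi(\tilde u(t))\to0$ as $t\to T$. The map $t\mapsto t'$ preserves $\sigma$, and it changes $J_n$ by a set of measure at most $2$. Averaging over $J_n$ gives $\int\Phi\,d\mu=\int\Phi\circ\Theta\,d\mu$.

It now suffices to prove that $\mu$-almost every $f$ lies in $\mathcal S$, and under (B) in $\Z_u$. Indeed, these sets are then nonempty, and the distance to them is a continuous function on $\mathcal X$ whose $\mu$-integral vanishes. As the sequence $J_n$ was arbitrary, the lemma follows.

\subsection{Almost every profile has unbounded lifespan}
Let $L(f)\in(0,\infty]$ be the length of the lifespan of $U=U_f$. By \eqref{flow}, $L$ is lower semicontinuous on $\K$. We have $\Theta^kf=\tilde U(s_k)$ with $s_k\to T^+(U)$, so
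\[
L(\Theta^kf)=L(f)/\lambda_U(s_k)^2 .
\]
If $L(f)<\infty$, then $\lambda_U(s_k)\to0$. Hence $L(\Theta^kf)\to\infty$ for every $f\in\K$. By invariance and dominated convergence,
\[
\mu\{L\leq N\}=\mu\{L\circ\Theta^k\leq N\}\to0\qquad(k\to\infty)
\]
for each $N$. Thus $\mu(\mathcal S)=1$.

\subsection{The radial case}
Assume (B). We first note that
\begin{equation}\label{noss}
\lambda(t)^2/(T-t)\to0\qquad\text{as }t\to T.
\end{equation}
Otherwise $\lambda_n=\lambda(t_n)\geq c\sqrt{T-t_n}$ along a sequence $t_n\to T$. By Theorem \ref{kk}, $\tilde u(t_n)-\lambda_n^{d/2}z^*(\lambda_nx)\to0$ in $L^2(|x|\geq r)$ for every $r>0$. Since $\lambda_n\to0$, this forces $0\in\K$, contrary to Lemma \ref{prof}.

The relation \eqref{noss} holds for every radial solution that blows up in finite time. In particular it holds for $U=U_f$ if $T^+(U)<\infty$. Therefore, for every $f\in\K$,
\[
T^+(U_{\Theta^kf})=\frac{T^+(U)-s_k}{\lambda_U(s_k)^2}\to\infty .
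\]
The argument used for $L$ shows that $T^+(U_f)=\infty$ almost everywhere. Using $\Theta^{-1}$ and the solution $\overline{U(-s)}$, we get $T^-(U_f)=-\infty$ almost everywhere. For such $f$, Lemma \ref{zero} gives $E(f)=0$.

Finally, by Poincar\'e recurrence, almost every $f$ is the limit in $\K$ of a subsequence $\Theta^{k_j}f$ with $k_j\to\infty$. The convergence is weak in $L^2$, and $\|\Theta^kf\|_2=\|f\|_2$ by conservation of mass. So it is strong in $L^2$. Hence $f\in\Z_u$ for almost every $f$.\qed

\section{Proof of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{final}
\begin{proof}[Proof of Theorem \ref{main3}]
The convergence is part of Lemma \ref{prof}, and $E(f)=0$ in (1) is Lemma \ref{zero}. In the setting of Theorem \ref{main1}, take $\alpha\leq\alpha_0$. The profile $f$ is symmetric, so its momentum vanishes. Also $0<\|f\|_2\leq\|Q\|_2+\alpha$. If the lifespan is unbounded, Theorem \ref{mr} and Lemma \ref{var} show that $f$ is a ground state. It is centered at the origin by symmetry, and $\lambda_U(0)=1$ determines its width. Thus
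\begin{equation}\label{circle}
\mathcal S\subset\mathcal Q:=\{e^{i\gamma}\mu_0^{-d/2}Q(x/\mu_0):\gamma\in\R\},\qquad\mu_0^2=2\|Q\|_p^p/\epsilon_0 .
\end{equation}
In (2), \eqref{lam} gives $\lambda_U(s)\geq1/C$ for all $s\leq0$ in the lifespan. Since $\lambda_U(s)^2<s-T^-(U)$, we must have $T^-(U)=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Suppose first that $T^+<\infty$. Theorem \ref{main2} follows from Lemmas \ref{prof} and \ref{mean}, since $\Z_u$ lies in the compact set $\K$, which is bounded in $H^1$ and avoids $0$.

For Theorem \ref{main1}, Lemma \ref{mean} and \eqref{circle} show that $\dist(\tilde u(t),\mathcal Q)$ tends to zero in mean. Take $\lambda_*=\mu_0\lambda$, and let $\gamma_*(t)$ be the phase of a closest point of $\mathcal Q$. The fixed dilation by $\mu_0$ is uniformly continuous for $\|\cdot\|_{\loc}$ on bounded subsets of $L^2$, so it preserves convergence in mean. The set $\mathcal T$ is given by the Koopman--von Neumann lemma, applied in the variable $\sigma([0,t])$.

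Now suppose that $T^+=\infty$. Apply \eqref{pc} with $R(t)=t$:
\[
v(s,y)=t^{d/2}e^{-it|y|^2/4}u(t,ty),\qquad s=-1/t,\quad t\geq1 .
\]
Then $v$ solves \eqref{nls}, satisfies the same assumption (A) or (B) as $u$, and has the same Strichartz measure under this change of time. It therefore blows up at $s=0$, and the above results apply to it. With $\lambda(t):=t\lambda_v(s)$ we have
\[
\lambda(t)^{d/2}u(t,\lambda(t)x)=e^{i\vartheta(s)|x|^2/4}\,\tilde v(s,x),\qquad\vartheta(s)=\lambda_v(s)^2/|s|\leq1 .
\]
The right side differs from $\tilde v(s)$ by $O(\vartheta(s)\|u\|_2)$ in the norm $\|\cdot\|_{\loc}$.

Under (B), $\vartheta(s)\to0$ by \eqref{noss}, and Theorem \ref{main2} follows. For Theorem \ref{main1}, let $s_n\to0$ with $\dist(\tilde v(s_n),\mathcal Q)\to0$. Ground states generate global solutions, so by \eqref{flow} the forward lifespan of the solution with data $\tilde v(s_n)$ tends to infinity. This lifespan equals $1/\vartheta(s_n)$, so $\vartheta(s_n)\to0$. Since $\dist(\tilde v(s),\mathcal Q)$ tends to zero in mean, so does $\vartheta$. We finish as in the case $T^+<\infty$.
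\end{proof}

\end{document}
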